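\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gt}{\widetilde{G}}

\title{A short proof of W$^*$-superrigidity\\ for left-right wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the Berbec--Vaes W$^*$-superrigidity theorem for left-right wreath products, in its full generality. The new step is the following. If a group factor $L\Lambda$ is stably isomorphic to the group measure space factor of any free ergodic action of a product of nonamenable hyperbolic groups or free products, then the Cartan subalgebra comes from an abelian normal subgroup of $\Lambda$. This subgroup is given by an explicit formula. After that, the proof is commutative ergodic theory.
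\end{abstract}

\section{Introduction}

Discrete groups are countable, and icc groups are infinite. Let $\cD$ be the class of groups $\Gamma$ that are either
\begin{itemize}
\item[(a)] nonamenable, weakly amenable and bi-exact, or
\item[(b)] a free product $\Gamma_1*\Gamma_2$ with $|\Gamma_1|\ge 2$ and $|\Gamma_2|\ge 3$.
\end{itemize}
Case (a) includes all icc hyperbolic groups. It also includes all nonamenable discrete subgroups of connected noncompact rank one simple Lie groups with finite center, since these are measure equivalence subgroups of lattices; see \cite[Lemma 2.4]{PV12}. The groups in (b) are icc.

Let $\Gamma\times\Gamma$ act on $\Gamma$ by left-right multiplication. For abelian groups $H_0<H$, put
\[
\cH(H,H_0)=\Big\{x\in H^{(\Gamma)} : \sum_{i\in\Gamma}x_i\in H_0\Big\},\qquad
\cG(H,H_0)=\cH(H,H_0)\rtimes(\Gamma\times\Gamma).
\]
The algebra $LH$ is graded by $H/H_0$: the elements of $u_h\,LH_0$ are \emph{homogeneous of degree} $h+H_0$. Given another pair $H_0'<H'$, a \emph{graded isomorphism} $\theta:LH'\to LH$ is a trace preserving $*$-isomorphism that respects degrees, through some isomorphism $H'/H_0'\cong H/H_0$. It forces $|H_0'|=|H_0|$, and its infinite tensor power induces an isomorphism $\pi_\theta:L\cG(H',H_0')\to L\cG(H,H_0)$.

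\begin{theorem}\label{thm.main}
Let $\Gamma\in\cD$ be icc. Let $H$ be a nontrivial abelian group and $H_0<H$ a subgroup with $H/H_0$ torsion-free or trivial. Let $\Lambda$ be any group, $r>0$, and $\pi:L\Lambda\to (L\cG(H,H_0))^r$ a $*$-isomorphism. Then $r=1$ and
\[
\pi(v_s)=\omega(s)\,w\,\pi_\theta(u_{\delta(s)})\,w^*\qquad(s\in\Lambda)
\]
for some abelian groups $H_0'<H'$, graded isomorphism $\theta:LH'\to LH$, group isomorphism $\delta:\Lambda\to\cG(H',H_0')$, character $\omega:\Lambda\to\T$ and unitary $w$.

If $H=H_0$ has order $2$ or $3$, or if $H_0=0$, one can take $(H',H_0')=(H,H_0)$ and $\theta=\id$. That is, $\cG(H,H_0)$ is W$^*$-superrigid.
\end{theorem}

\paragraph{Previous results.}
The first W$^*$-superrigid groups are due to Ioana, Popa and Vaes \cite{IPV}. Theorem~\ref{thm.main} is due to Berbec and Vaes, who assume in case (a) that the finite subgroups of $\Gamma$ have bounded order. Its second part contains their main result \cite[Theorem B]{BV}, and its first part contains their more general \cite[Theorem 8.1]{BV}. Other left-right wreath products were treated in \cite{Be,CDD}. For $\Gamma$ as in (a) with amenable centralizers, Popa and Vaes \cite{PV21} and Donvil and Vaes \cite{DV} classify embeddings between left-right Bernoulli crossed products and into their tensor products. For such $\Gamma$ and $H=H_0=\Z/2\Z$, this gives a second proof, together with twisted and virtual versions that we do not consider.

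The proofs in \cite{BV,DV} determine the comultiplication of $L\Lambda$ on $L(\Gamma\times\Gamma)$, by deformation/rigidity arguments in a tensor power of the factor. Subgroups of $\Lambda$ appear only afterwards.

\paragraph{What is new.}
We find a subgroup of $\Lambda$ first, without using any Bernoulli structure.

\begin{theorem}\label{thm.cartan}
Let $G$ be a finite direct product of groups in $\cD$, and let $G\curvearrowright X$ be any free ergodic probability measure preserving action. If $(L^\infty(X)\rtimes G)^r=L\Lambda$, then $\Lambda$ has an abelian normal subgroup $\Sigma$ such that $L\Sigma$ is unitarily conjugate to the Cartan subalgebra $L^\infty(X)^r$.
\end{theorem}

To our knowledge this statement is new. It turns Theorem~\ref{thm.main} into a problem about cocycles. The following parts of \cite{BV} are then not needed in any form:
\begin{itemize}
\item the tensor length deformation, the spectral gap theorem for generalized Bernoulli crossed products, and the conjugacy theorem for rigid subalgebras (Section 3 there);
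\item the analysis of inner amenability, outer automorphism groups and finite bimodules (Sections 6 and 7 there);
\item the conjugacy criterion \cite[Theorem 6.1]{IPV} and the height theorem \cite[Theorem 3.1]{IPV};
\item the combinatorial lemma that reconstructs the base group;
\item the bound on the orders of finite subgroups.
\end{itemize}
Two deep general theorems remain, (II) and (III) below. Both are already inputs of \cite{BV}, except that for free products we quote Vaes's later form of Ioana's theorem. No result of \cite{BV} or \cite{IPV} is used.

\section{Tools}

\subsection*{Quoted results}

Below, $\cN$ is a tracial von Neumann algebra with separable predual, $q\in\cN$ is a nonzero projection, and $P\subset q\cN q$ and $\cB\subset\cN$ are von Neumann subalgebras. We write $(P)_1$ for the unit ball. One calls $P$ \emph{amenable relative to} $\cB$ if $q\langle\cN,e_\cB\rangle q$ has a $P$-central state that restricts to the normalized trace on $q\cN q$.

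\medskip\noindent
\textbf{(I) Intertwining} \cite[Theorem 2.1, Corollary 2.3]{Po03}. We write $P\prec\cB$ if the following equivalent conditions hold.
\begin{itemize}
\item There are a normal $*$-homomorphism $\psi:P\to M_m(\cB)$ and a nonzero row $v\in M_{1,m}(q\cN)$ with $av=v\psi(a)$ for all $a\in P$.
\item Some (equivalently, every) group of unitaries generating $P$ contains no sequence $a_k$ with $\|E_\cB(xa_ky)\|_2\to0$ for all $x,y\in\cN$.
\item $P'\cap q\langle\cN,e_\cB\rangle q$ contains a nonzero projection of finite trace.
\end{itemize}
If $q=1$ and $P\prec\cB$, then $\cB'\cap\cN\prec P'\cap\cN$ \cite[Lemma 3.5]{Va07}. Two Cartan subalgebras $P\prec\cB$ of a II$_1$ factor are unitarily conjugate \cite[Theorem A.1]{Po01}.

\medskip\noindent
\textbf{(II) Normalizers.} Let $\cN=\cB\rtimes\Gamma$ for a trace preserving action of $\Gamma\in\cD$. Let $P\subset q\cN q$ be amenable, and let $R$ be the von Neumann algebra generated by its normalizer in $q\cN q$. Then $P\prec\cB$, or $R$ is amenable relative to $\cB$, or we are in case (b) and $R\prec\cB\rtimes\Gamma_i$ for some $i$. Case (a) is \cite[Theorem 1.4]{PV12}. Case (b) is \cite[Theorem A]{Va13}, which builds on \cite{Io12}.

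\medskip\noindent
\textbf{(III) Cocycle superrigidity} \cite[Corollary 1.2]{Po06}. Let $\Gamma$ be nonamenable and $Z$ a standard probability space. Every measurable $1$-cocycle for the left-right action $\Gamma\times\Gamma\curvearrowright Z^\Gamma$, with values in a countable group or in $\T$, is cohomologous to a homomorphism.

\medskip\noindent
\textbf{(IV) Classical facts.} If $L\Sigma$ is of type I, then $\Sigma$ is virtually abelian \cite{Ka}. A group whose center has finite index has a finite commutator subgroup (Schur). We also use the correspondence between Cartan subalgebras and equivalence relations \cite{FM}.

\subsection*{Two elementary lemmas}

Let $\cN=\cB\rtimes Q$ be a crossed product, possibly twisted by a $2$-cocycle. An example is $L\Lambda=L\Sigma\rtimes(\Lambda/\Sigma)$ for a normal subgroup $\Sigma$. For a finite set $F\subset Q$, let $P_F$ be the orthogonal projection onto $\bigoplus_{g\in F}u_gL^2(\cB)$. A norm bounded set $S\subset\cN$ is \emph{$Q$-tight} if
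\[
\inf_F\ \sup_{x\in S}\|x-P_F(x)\|_2=0 .
\]
Finite sets and $(\cB)_1$ are tight, and so are sums of tight sets. Products of tight sets are tight as well, because $P_F(x)P_{F'}(y)$ lies in the range of $P_{FF'}$ and, for contractions $x,y$,
\[
\|xy-P_F(x)P_{F'}(y)\|_2\le\|x-P_F(x)\|_2+|F|\,\|y-P_{F'}(y)\|_2 .
\]
The next lemma is standard; compare \cite[Section 2]{Va10}.

\begin{lemma}\label{lem.tight}
If $P\prec\cB$ and the normalizer of $P$ has trivial relative commutant in $q\cN q$, then $(P)_1$ is $Q$-tight.
\end{lemma}

\begin{proof}
The set $J=\{x\in q\cN : (P)_1x\text{ is tight}\}$ is a $\|\cdot\|_2$-closed right ideal of $\cN$. So $J=z\cN$ for a projection $z\le q$. It contains the entries of the row $v$ in (I), so $z\ne0$. If $u$ normalizes $P$, then $uJ=J$, so $u$ commutes with $z$. Hence $z=q$.
\end{proof}

For a compact metrizable abelian group $Y$ and a measurable $b:Y\to\T$, put
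\[
\partial b(x,y)=b(x+y)\,\overline{b(x)}\,\overline{b(y)} .
\]
Then $\partial b=1$ if and only if $b$ is a character, and $\partial b$ is constant if and only if $b$ is a multiple of a character. The next lemma is classical; \cite[Theorem 3.3]{IPV} is a noncommutative version.

\begin{lemma}\label{lem.sym}
Let $\Omega:Y\times Y\to\T$ be measurable. Suppose that the two ratios
\begin{equation}\label{eq.ratios}
\frac{\Omega(y,x)}{\Omega(x,y)}\qquad\text{and}\qquad
\frac{\Omega(x,y)\,\Omega(x+y,z)}{\Omega(x,y+z)\,\Omega(y,z)}
\end{equation}
are a.e.\ constant. Then $\Omega=\partial b$ for some $b$.
\end{lemma}

Conversely, both ratios equal $1$ for every $\partial b$, and in particular for constants.

\begin{proof}
Call the two constants $\lambda$ and $\eta$. Define unitaries on $L^2(Y)$ by $(U_yf)(x)=\Omega(x,y)f(x+y)$. For a.e.\ $(y,z)$ we have $U_yU_z=\eta\,\Omega(y,z)U_{y+z}$. Hence $VU=\lambda UV$ for all $U,V$ in the essential range of $y\mapsto U_y$. Taking $U=V$ gives $\lambda=1$, so this range generates an abelian von Neumann algebra.

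That algebra contains $\int U_y\,dy$, an integral operator with a kernel of modulus one, which is compact and nonzero. So it contains a nonzero finite rank projection and has a common eigenvector $f$. Writing $U_yf=c(y)f$, we get $c(y)c(z)=\eta\,\Omega(y,z)c(y+z)$. Take $b=\eta\bar c$.
\end{proof}

\section{Finding the abelian normal subgroup}\label{sec.cartan}

This section proves Theorem~\ref{thm.cartan}. Put $n=\lceil r\rceil$, $\Gt=G\times\Z/n\Z$, $D=L^\infty(X\times\Z/n\Z)$ and $\cM=D\rtimes\Gt$. Choose a projection $p\in D$ of trace $r/n$. The amplified Cartan inclusion is
\[
\cA:=Dp\ \subset\ N:=p\cM p=L\Lambda .
\]
Since $N$ is a II$_1$ factor, $\Lambda$ is icc. For a finite set $F\subset\Gt$ and $x\in N$,
\begin{equation}\label{eq.PF}
P_F(x)=\sum_{g\in F}\tilde u_g\,E_\cA(\tilde u_g^*x),\qquad\text{where }\tilde u_g=pu_gp\in N .
\end{equation}
Write $a=\sum_s\hat a(s)v_s$ for $a\in N$. As in \cite{IPV}, we use the comultiplication $\Delta:N\to N\ovt N$ given by $\Delta(v_s)=v_s\ot v_s$.

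The following lemma is our only use of (II). It corresponds to \cite[Lemma 8.6]{BV}.

\begin{lemma}\label{lem.delta}
Let $P\subset N$ be regular and amenable. Then $\Delta((P)_1)$ is $\Gt$-tight in $N\ovt\cM=(N\ovt D)\rtimes\Gt$. Explicitly,
\begin{equation}\label{eq.delta}
\inf_F\ \sup_{a\in(P)_1}\ \sum_{s\in\Lambda}|\hat a(s)|^2\,\|v_s-P_F(v_s)\|_2^2=0 .
\end{equation}
\end{lemma}

\begin{proof}
A set that is tight with respect to each direct factor $\Gamma\in\cD$ of $G$ is $\Gt$-tight. So fix such a factor and write $\cM=\cB\rtimes\Gamma$. The normalizer of $\Delta(P)$ in $N\ovt N$ generates an algebra containing $\Delta(N)$. Since $\Lambda$ is icc, $\Delta(N)$ has trivial relative commutant in $N\ovt N$. By Lemma~\ref{lem.tight}, it suffices to prove $\Delta(P)\prec N\ovt\cB$.

Suppose this fails. By (II), $\Delta(N)$ is amenable relative to $N\ovt\cB_0$, where $\cB_0=\cB\rtimes\Gamma_0$ and $\Gamma_0$ is trivial or one of the $\Gamma_i$. Indeed, in the third alternative of (II), the finite trace projection in (I) gives a normal $\Delta(N)$-central state, which is the trace on $N\ovt N$ because the relative commutant is trivial.

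Let $\Phi$ be the resulting state on $N\ovt p\langle\cM,e_{\cB_0}\rangle p$, and put $\varphi(x)=\Phi(1\ot x)$. Then $\varphi$ is invariant under conjugation by every $v_s$ and is the trace on $N$. By Cauchy--Schwarz, it is $N$-central. Choose finitely many $x_j\in\cM p$ with $\sum_jx_jx_j^*=1$. Then $x\mapsto\sum_j\varphi(x_j^*xx_j)$ is a nonzero $\cM$-central positive functional on $\langle\cM,e_{\cB_0}\rangle$. The projections $u_ge_{\cB_0}u_g^*$, $g\in\Gamma$, generate a unital copy of $\ell^\infty(\Gamma/\Gamma_0)$, so $\Gamma/\Gamma_0$ has a $\Gamma$-invariant mean.

This is impossible, because a nonamenable subgroup acts freely on $\Gamma/\Gamma_0$. If $\Gamma_0$ is trivial, take $\Gamma$. Otherwise take the kernel of $\Gamma_1*\Gamma_2\to\Gamma_1\times\Gamma_2$, which is a nonabelian free group.
\end{proof}

Call $T\subset\Lambda$ \emph{tight} if $\{v_t:t\in T\}$ is $\Gt$-tight in $\cM$. Define
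\[
\boxed{\ \Sigma=\big\{c\in\Lambda\ :\ \{tct^{-1}:t\in T\}\text{ is finite for every tight }T\subset\Lambda\big\}.\ }
\]
This is clearly a subgroup. It is normal because right translates of tight sets are tight. We show in four steps that it has the required properties. Passing from commuting subalgebras to centralizers in $\Lambda$ is in the spirit of Ioana's ultrapower technique \cite{Io11}, but here one Fourier coefficient does the work.

\paragraph{Step 1: $\cA\prec L\Sigma$.}
Let $\Lambda_2=\{(s,s')\in\Lambda\times\Lambda:s{s'}^{-1}\in\Sigma\}$. We claim that
\begin{equation}\label{eq.commutant}
\Delta(\cA)'\cap(N\ovt N)\subset L\Lambda_2 .
\end{equation}
Let $y$ be a contraction commuting with $\Delta(\cA)$ whose Fourier coefficient at $(s,s')$ has modulus $3\eps>0$. Let $T$ be tight, and choose $F$ with $\|v_t-P_F(v_t)\|_2\le\eps$ for all $t\in T$. By \eqref{eq.PF}, there are $a_{t,g}\in(\cA)_1$ such that $\Delta(v_t)y$ is within $\eps$ of
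\[
\sum_{g\in F}\Delta(\tilde u_g)\,\Delta(a_{t,g})\,y=\sum_{g\in F}\Delta(\tilde u_g)\,y\,\Delta(a_{t,g})
\]
in $\|\cdot\|_2$. Approximate each $\Delta(\tilde u_g)y$ within $\eps/|F|$ by an element $y_g$ with finite Fourier support. Let $E$ be the finite set of all $k{k'}^{-1}$ with $(k,k')$ in one of these supports. It does not depend on $t$.

Right multiplication by $\Delta(N)$ does not change $k{k'}^{-1}$. So $\Delta(v_t)y$ is within $2\eps$ of an element supported on $\{(k,k'):k{k'}^{-1}\in E\}$. But its coefficient at $(ts,ts')$ has modulus $3\eps$. Hence $t(s{s'}^{-1})t^{-1}\in E$ for all $t\in T$. Thus $s{s'}^{-1}\in\Sigma$, which proves \eqref{eq.commutant}.

By Lemma~\ref{lem.delta} and \eqref{eq.PF}, $\Delta(\cA)\prec N\ovt\cA$ inside $N\ovt N$. Passing to relative commutants and using \eqref{eq.commutant}, we get $1\ot\cA\prec L\Lambda_2$. For $a\in\cA$ and $\xi,\xi'\in\Lambda\times\Lambda$, the number $\|E_{L\Lambda_2}(v_\xi(1\ot a)v_{\xi'})\|_2$ is the $\ell^2$-norm of $\hat a$ on one coset of $\Sigma$, determined by $\xi,\xi'$. So the second condition in (I) gives $\cA\prec L\Sigma$.

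\paragraph{Step 2: $\Sigma$ is amenable.}
Apply \eqref{eq.delta} to $P=\cA$, and choose $F_j$, $j\ge1$, for which the supremum is at most $4^{-j}$. The set
\[
T=\Big\{s\in\Lambda:\sum_{j\ge1}2^j\,\|v_s-P_{F_j}(v_s)\|_2^2\le2\Big\}
\]
is tight. By Markov's inequality, $\sum_{s\in T}|\hat a(s)|^2\ge\frac12$ for every $a\in\cU(\cA)$.

Let $\Sigma_0=\langle c_1,\dots,c_k\rangle<\Sigma$, and let $C$ be its centralizer in $\Lambda$. The coset $tC$ is determined by the tuple $(tc_it^{-1})_i$. So $T$ meets only finitely many left cosets of $C$, and therefore $\cA\prec LC$. Passing to relative commutants gives $L\Sigma_0\subset(LC)'\cap N\prec\cA$.

In particular there is a nonzero $*$-homomorphism $L\Sigma_0\to M_m(\cA)$. Since $\cA$ is abelian, $C^*_r(\Sigma_0)$ has a nonzero finite dimensional representation, so $\Sigma_0$ is amenable. As $\Sigma_0$ was an arbitrary finitely generated subgroup, $\Sigma$ is amenable.

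\paragraph{Step 3: $\Sigma$ is abelian.}
Now Lemma~\ref{lem.delta} applies to $P=L\Sigma$. Taking $a=v_s$, $s\in\Sigma$, in \eqref{eq.delta} shows that $\Sigma$ is itself tight. This has two consequences.

First, every element of $\Sigma$ has finitely many $\Sigma$-conjugates, by the definition of $\Sigma$. Second, $L\Sigma\prec\cA$ by \eqref{eq.PF}, so the type I summand of $L\Sigma$ is nonzero. Its support projection is $\Lambda$-invariant, hence equal to $1$. By (IV), $\Sigma$ has an abelian subgroup of finite index.

Intersecting that subgroup with the centralizers of finitely many coset representatives, we see that the center of $\Sigma$ has finite index. By Schur's theorem, $[\Sigma,\Sigma]$ is finite. It is normal in the icc group $\Lambda$, so it is trivial.

\paragraph{Step 4: $L\Sigma$ is maximal abelian.}
By Step 1 and Lemma~\ref{lem.tight}, $(\cA)_1$ is $\Lambda/\Sigma$-tight. So is $\sum_{g\in F}\tilde u_g(\cA)_1$ for every finite $F$. If $T\subset\Lambda$ is tight, then \eqref{eq.PF} places all $v_t$, $t\in T$, within $\frac12$ of one such set. Hence $T$ meets only finitely many cosets of $\Sigma$.

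It follows that every $c\in\Lambda$ with finitely many $\Sigma$-conjugates belongs to $\Sigma$. An element of $(L\Sigma)'\cap N$ is supported on such $c$, so it lies in $L\Sigma$.

\medskip
Thus $L\Sigma$ is a Cartan subalgebra and $\cA\prec L\Sigma$. By (I), the two are unitarily conjugate. This proves Theorem~\ref{thm.cartan}.\qed

\section{Proof of Theorem \ref{thm.main}}

Write $G=\Gamma\times\Gamma$, $\cH=\cH(H,H_0)$ and $\cG=\cG(H,H_0)$. Let $K=\widehat H$ and $K_0=\widehat{H/H_0}<K$. The group $K_0$ is connected because $H/H_0$ is torsion-free. The dual of $\cH$ is $X=K^\Gamma/K_0$, with $K_0$ embedded diagonally. Put $A=L\cH=L^\infty(X)$, so that $L\cG=A\rtimes G$. All shift actions of $G$ are denoted by $\sigma$.

Every action $G\curvearrowright Z^\Gamma$ is weakly mixing, so $G\curvearrowright X$ is ergodic. It is also free. Indeed, since $\Gamma$ is icc, each $g\ne e$ moves infinitely many $i\in\Gamma$. Fix $h\neq 0$ in $H$ and apply $1-g$ to the element of $\cH$ with $h$ at such a site $i$ and $-h$ at $e$. This shows that $(1-g)\cH$ is infinite. Its annihilator, the fixed point set of $g$ in $X$, is therefore null.

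We suppress $\pi$ and identify groups with their canonical unitaries. By Theorem~\ref{thm.cartan} we may assume, in the notation of Section~\ref{sec.cartan}, that $\cA=L\Sigma$ with $\Sigma$ abelian and normal in $\Lambda$. It remains to identify $\Lambda/\Sigma$, then $\Sigma$, and then the extension.

\subsection{The quotient}

This is the usual passage from cocycle superrigidity to orbit equivalence superrigidity; compare \cite[Theorem 5.6]{Po05}.

The group $Q=\Lambda/\Sigma$ acts on $Y=\widehat\Sigma$. The action is free because $L\Sigma$ is maximal abelian. Every finite index subgroup of $Q$ acts ergodically, because $\Lambda$ is icc and so its orbits on $\Sigma\setminus\{e\}$ are infinite.

Give $\Z/n\Z$ the counting measure. The equality $L\Sigma=Dp$ identifies $Y$ with a subset of $X\times\Z/n\Z$ of measure $r$. The $Q$-orbits are the intersections of $Y$ with the $\Gt$-orbits. Choose a measurable $\rho:X\to Y$ with $\rho(x)\in\Gt\cdot(x,0)$. Then $\rho(gx)=c(g,x)\rho(x)$ defines a cocycle $c:G\times X\to Q$. Lift it to $K^\Gamma$. By (III),
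\[
c(g,x)=\phi(gx)^{-1}\gamma(g)\phi(x)
\]
for a homomorphism $\gamma:G\to Q$ and a measurable $\phi:K^\Gamma\to Q$.

The map $\phi$ descends to $X$. To see this, fix $k\in K_0$ and put $\phi_k(x)=\phi(x+k)\phi(x)^{-1}$. Then $\phi_k(gx)=\gamma(g)\phi_k(x)\gamma(g)^{-1}$. So the non-null set $\{(x,x'):\phi_k(x)=\phi_k(x')\}$ is $G$-invariant, and $\phi_k$ is constant by weak mixing. Now $k\mapsto\phi_k$ is a homomorphism $K_0\to Q$. It is trivial near $0$, since translation is continuous in measure. As $K_0$ is connected, it is trivial.

Replace $\rho(x)$ by $\phi(x)\rho(x)$, so that $\rho(gx)=\gamma(g)\rho(x)$. Since $\rho$ is given piecewise by elements of $\Gt$, we have $\int_Y|\rho^{-1}(y)|\,dy=1$. So the fibers of $\rho$ are finite. By freeness $\ker\gamma$ is finite, and hence trivial because $G$ is icc.

If $q\rho(x)=\rho(x')$ with $q\in Q$, then $x'=gx$ for some $g\in G$, and freeness gives $q=\gamma(g)$. Thus $\rho$ is injective and the sets $q\rho(X)$, $q\in Q/\gamma(G)$, are disjoint. So $\gamma(G)$ has finite index in $Q$ and acts ergodically on $Y$. Therefore $\rho(X)=Y$, $\gamma(G)=Q$ and $r=1$.

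Now $n=1$, $\cA=A$, and $\rho$ lies in the full group of $G\curvearrowright X$. Conjugating $\Lambda$ by the corresponding unitary, we may assume that
\begin{equation}\label{eq.Lambda}
A=L\Sigma,\qquad\Lambda=\bigsqcup_{g\in G}\Sigma\,a_gu_g\quad\text{with }a_g\in\cU(A).
\end{equation}
In particular, $\sigma$ permutes $\Sigma$. So $\Delta:A\to A\ovt A$ is $G$-equivariant.

\subsection{The subgroup}

Put $B=LH$ and $B_0=LH_0$. For $b$ in $B$ or $B\ovt B$, let $b^{(i)}$ be its copy at the site $i\in\Gamma$. In this subsection $\partial$ refers to the group $\widehat\Sigma$, so $\partial a=\Delta(a)(a\ot a)^*$ for $a\in\cU(A)$.

Since $\Gamma$ is icc, every finite index subgroup of the diagonal $\Gamma_d<G$ has infinite orbits on $\Gamma\setminus\{e\}$. By weak mixing:
\begin{itemize}
\item[$(*)$] \emph{An eigenfunction on $Z^\Gamma$ for a finite index subgroup of $\Gamma_d$ depends only on the coordinate $e$.}
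\end{itemize}
The use of $(*)$, and of the cocycle leading to \eqref{eq.f}, follows \cite[Section 8]{BV}.

\paragraph{Degree zero.}
An element of $B_0^{(e)}$ is $\Gamma_d$-invariant, so each $v_s\in\Sigma$ in its Fourier support has a finite $\Gamma_d$-orbit. By $(*)$, $v_s\in B^{(e)}\cap A=B_0^{(e)}$. Hence
\[
B_0=LH_0',\qquad\text{where }H_0'=\{w\in B_0:w^{(e)}\in\Sigma\}.
\]
Applying $\sigma$ gives $w^{(i)}\in\Sigma$ for all $w\in H_0'$ and $i\in\Gamma$. In particular, on each $B_0^{(i)}$ the map $\Delta$ is the comultiplication of $H_0'$.

\paragraph{All degrees.}
Consider the abelian group
\[
W=\big\{w\in\cU(B)\text{ homogeneous}\ :\ w^{(i)}w^{(j)*}\in\T\Sigma\text{ for all }i,j\in\Gamma\big\}.
\]
For $w\in LH_0'$ and $i\ne j$, the Fourier support of $w^{(i)}w^{(j)*}$ is in bijection with the Cartesian square of that of $w$. So $W\cap B_0=\T H_0'$. We claim that $W$ has elements of every degree.

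Fix $h\in H$ and put $U_{ij}=u_h^{(i)}u_h^{(j)*}\in A$. Then $g\mapsto\Delta(U_{g\cdot e,\,e})$ is a $\T$-valued $1$-cocycle for $G\curvearrowright(K\times K)^\Gamma$. By (III), it equals $\chi(g)\sigma_g(V)V^*$ for a character $\chi$ of $G$ and a unitary $V$. It is trivial on $\Gamma_d$, so $(*)$ gives $V=f^{(e)}$ with $f\in\cU(B\ovt B)$. Hence
\begin{equation}\label{eq.f}
\Delta(U_{ij})\in\T\,f^{(i)}f^{(j)*}\qquad(i,j\in\Gamma).
\end{equation}

Take $i\ne j$. The left side of \eqref{eq.f} is invariant under $K_0\times K_0$, and distinct sites are independent. So $f$ is an eigenfunction for $K_0\times K_0$, which means that it is homogeneous of some bidegree $(d,d')$. Applying $\id\ot\tau(v_s^*\,\cdot)$ to \eqref{eq.f} shows that each $v_s$ in the Fourier support of $U_{ij}$ has degree $d$ at the site $i$. Then so does $U_{ij}$, and thus $d=h+H_0$. Likewise $d'=h+H_0$.

We can therefore write $f=(u_h\ot u_h)\Omega$ with $\Omega\in\cU(B_0\ovt B_0)$, and \eqref{eq.f} becomes
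\[
\partial U_{ij}\in\T\,\Omega^{(i)}\Omega^{(j)*}.
\]
View $\Omega$ as a function on $\widehat{H_0'}\times\widehat{H_0'}$. The ratios \eqref{eq.ratios} equal $1$ for $\partial U_{ij}$. By independence of the sites, they are constant for $\Omega$. Lemma~\ref{lem.sym} gives $\Omega=\partial b$ with $b\in\cU(B_0)$. For $w=u_hb^*$, all the functions $\partial(w^{(i)}w^{(j)*})$ are then constant. So $w\in W$, which proves the claim.

\paragraph{The group $H'$.}
Since $\T$ is divisible, the projection $\T H_0'\to\T$ extends to a character of $W$. Let $H'$ be its kernel. The degree map $H'\to H/H_0$ is onto and has kernel $H_0'$. So $H'$ is an orthonormal basis of $L^2(B)$, and the inclusion $H'\subset\cU(B)$ defines a graded isomorphism $\theta:LH'\to LH$.

Use $\pi_\theta$ to view $\cH'=\cH(H',H_0')$ and $\cG'=\cG(H',H_0')$ inside $L\cG$. The group $\cH'$ is generated by the $w^{(i)}$ with $w\in H_0'$ and the $w^{(i)}w^{(j)*}$ with $w\in H'$. So $\cH'\subset\T\Sigma$. Both $\cH'$ and $\Sigma$ are orthonormal bases of $L^2(A)$, and hence
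\[
\Sigma=\{\mu(a)a:a\in\cH'\}
\]
for a character $\mu$ of $\cH'$. This character is $G$-invariant because $\Sigma$ is.

\subsection{The extension}

We show that a unitary conjugates $\Lambda$ into $\T\cG'$. A cocycle similar to the one below is used in \cite{CIOS}.

Extend $\mu$ to $\cG'$, trivially on $G$. The automorphism of $L\cG'$ defined by $\bar\mu$ preserves $\T\cG'$ and the form \eqref{eq.Lambda}. After applying it to $\Lambda$, we may assume that $\Sigma=\cH'$. Then $Y=\widehat\Sigma$ is the group $(K')^\Gamma/K_0'$, where $K'=\widehat{H'}$ and $K_0'=\widehat{H'/H_0'}$.

By \eqref{eq.Lambda}, $a_g\sigma_g(a_{g'})\in\Sigma\,a_{gg'}$. Since $\partial$ is trivial on $\Sigma$, the map $g\mapsto\partial a_g$ is a $1$-cocycle for $G\curvearrowright Y\times Y$. Lift it to $(K')^\Gamma\times(K')^\Gamma$. By (III),
\[
\partial a_g=\chi(g)\,\sigma_g(\Omega)\,\Omega^*
\]
for some character $\chi$ of $G$ and some $\Omega:(K')^\Gamma\times(K')^\Gamma\to\T$. It follows that the two ratios \eqref{eq.ratios} for $\Omega$ are $G$-invariant, hence constant. For the same reason, $\Omega(x+k,y)/\Omega(x,y)$ is a constant $\lambda_k$ for each $k\in K_0'$.

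Replacing $x$ by $x+k$ multiplies the second ratio in \eqref{eq.ratios} by $\lambda_k$, so $\lambda_k=1$. By the first ratio, $\Omega$ is also $K_0'$-invariant in its second variable. Thus $\Omega$ descends to $Y\times Y$, and Lemma~\ref{lem.sym} gives $\Omega=\partial b$ with $b\in\cU(A)$.

Now $\partial(b\,a_g\,\sigma_g(b^*))=\chi(g)$ is constant, so $b\,a_gu_g\,b^*\in\T\cH'u_g$. Hence $b\Lambda b^*\subset\T\cG'$.

\subsection{Conclusion}

We have found a unitary $w$ with $w^*\Lambda w\subset\T\cG'$. Write $w^*v_sw=\omega(s)\pi_\theta(u_{\delta(s)})$. Then $\omega$ and $\delta$ are homomorphisms. The map $\delta$ is bijective because $w^*\Lambda w$ and $\cG'$ are both orthonormal bases. This proves the first part of Theorem~\ref{thm.main}.

For the second part it suffices to show that $\T H'=\T H$, since then $\T\cG'=\T\cG$. If $H_0=0$, every homogeneous unitary is a multiple of some $u_h$, and we are done. If $H=H_0$ has order $m\in\{2,3\}$, then $H'$ also has order $m$. A generator of $H$ and a generator of $H'$ are both bijections from $K$ onto the $m$-th roots of unity. Every permutation of these roots has the form $z\mapsto\lambda z^{\pm1}$, so again $\T H'=\T H$.\qed

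\paragraph{Remark.}
In \cite[Theorem 8.1]{BV} the character is placed on $\cG$ instead of $\Lambda\cong\cG'$. Our form implies that one. A character of $\cG'$ restricts to a $G$-fixed point of $(K')^\Gamma/K_0'$, which has the form $(\eta+k_i)_{i\in\Gamma}$ with $\eta\in K'$ and $k_i\in K_0'$. The constant $\eta$ can be absorbed into $\theta$. The remaining character depends only on the $G$-component and on the degrees at the sites, so $\pi_\theta$ carries it to a character of $\cG$.

\end{document}
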